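\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\bF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
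\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sE}{\mathsf E}
\newcommand{\sO}{\mathsf O}
\newcommand{\sT}{\mathsf T}
\newcommand{\rB}{\mathrm B}
\newcommand{\rF}{\mathrm F}
\newcommand{\ds}{\slashed{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[MOSVAs from arbitrary Courant algebroids]{Vertex operators and Dirac generating operators on arbitrary Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a sheaf of $\frac12\Z$-graded meromorphic open-string vertex algebras to every Courant algebroid with a generalized metric and a metric connection, with no condition on the anchor, the rank, the signature or the topology. Spinors twisted by Fock bundles form canonically twisted modules, on which three states act in weight zero as a Dirac generating operator, its adjoint and the generalized Hodge Laplacian. This extends a theorem of Fang and Qi, who assume transitivity, even rank and the existence of an absolutely irreducible real spinor bundle. We prove that every regular Courant algebroid has a canonical Dirac generating operator on a Clifford module of finite rank. We also construct a Courant algebroid on $S^1\times S^2$, transitive away from two points, that has none, so that the module of infinite rank used in the general case cannot be avoided. Finally, we compute the first two vertex operator components in every weight. On a quotient module they are adjoint to each other, and their anticommutator is a twisted Hodge Laplacian plus the weight.
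\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A meromorphic open-string vertex algebra (MOSVA) keeps the rationality and associativity of a vertex algebra and gives up its commutativity. Huang defined these algebras in \cite{H1} with a view to sigma models with curved targets. In \cite{H2} he attached to a Riemannian manifold a sheaf of MOSVAs made of parallel sections, together with modules in which the Laplacian on functions is a component of a vertex operator. (Vertex algebras of parallel sections go back to Tamanoi \cite{Ta}.) Fermionic versions of the underlying algebraic construction appeared in \cite{FiQ,Q}. Fang, Huang and Qi \cite{FHQ} then combined bosons and fermions in one $\frac12\Z$-graded MOSVA and constructed its canonically twisted modules.

Fang and Qi \cite{FQ} recently brought this construction into generalized geometry. Their main result \cite[Theorem 4.4]{FQ} exhibits three states whose vertex operators have components acting on spinors as the canonical Dirac generating operator $\ds$ of a Courant algebroid $E$, its formal adjoint $\ds^*$, and the generalized Hodge Laplacian $\ds\ds^*+\ds^*\ds$. They assume that $E$ is transitive and of even rank, that its Clifford bundle has an absolutely irreducible real module with a global grading on the complexification, and that a generalized Levi-Civita connection has been chosen. Transitivity enters through a holonomy principle, which reduces the construction to one fiber and is unavailable when the anchor has several leaves. The spinorial assumptions restrict both the signature and the topology of $E$. Moreover, the theorem describes the three operators in weight zero only.

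In this paper we remove these assumptions. For every Courant algebroid with a generalized metric and a metric generalized connection, possibly with torsion, we construct a sheaf of MOSVAs (Theorem \ref{thm:mosva}). Every graded Clifford module $\cS$ with a connection gives a sheaf of canonically twisted modules whose weight zero part is exactly $\cS$ (Theorem \ref{thm:module}). Our main result, Theorem \ref{thm:main}, says that the three states of Fang and Qi realize any pair of odd operators with the correct symbols, together with their anticommutator, subject to one necessary relation when the Courant pairing is definite. It also identifies all the operators on $\cS$ that arise from vertex operators. In place of holonomy we use the fact that the parallel operator-valued tensors form an algebra, which acts by iterated covariant derivatives on spinors twisted by Fock bundles.

For the result to be free of hypotheses, one also needs a Clifford module carrying a Dirac generating operator. These operators are due to Alekseev and Xu \cite{AX} and \v Severa \cite{Se}. Their global construction starts from a spinor bundle \cite{CD,GMX,SV}, which need not exist. We show that every \emph{regular} Courant algebroid has a canonical Dirac generating operator on a canonical Clifford module of finite rank, reducible in general (Theorem \ref{thm:regular}). In this case the whole construction depends only on $E$ and its generalized metric. One would like the same for every Courant algebroid, but this is false. There is a Courant algebroid on $S^1\times S^2$, transitive away from two points, with no Dirac generating operator on any nonzero Clifford module of finite rank (Theorem \ref{thm:counter}). In full generality we therefore use the sheaf of differential operators on local spinors, viewed as a module over itself. This algebra and its Dirac element come from the works just cited; we include a short proof that does not need a global spinor bundle (Proposition \ref{prop:universal}).

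We then turn to positive weights. With a suitable normalization of the oscillators, our modules have quotients with a positive inner product. There the components $Q$ and $Q^*$ that extend $\ds$ and $\ds^*$ remain formally adjoint, and $QQ^*+Q^*Q$ is a twisted Hodge Laplacian plus the weight operator (Theorem \ref{thm:excited}). The square $Q^2$ detects the curvature of the generalized connection, so it cannot be a function in weight one unless that connection is flat. Twisting a Dirac operator by Fock bundles is Witten's idea \cite{W}, and related constructions appear in \cite{DLM,Vi}. What we add is that the twisted spinors form a MOSVA module and that these operators are components of its vertex operators.

Section \ref{sec:alg} recalls the algebraic construction of \cite{FHQ}. Section \ref{sec:geom} constructs the sheaves of algebras and modules and compares them with those of \cite{FQ}. Section \ref{sec:dirac} treats Dirac generating operators, their realization by vertex operators, and the positive weights. The counterexample is proved in Appendix \ref{app}.

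\medskip
\noindent\textbf{Notations and Conventions.}
The manifold $M$ is connected and $E\ne0$. Tensor algebras, Clifford algebras and their modules are complex. Brackets of operators are supercommutators. An operator on a sheaf is a $\C$-linear sheaf endomorphism. A section of a graded bundle or sheaf is a finite sum of homogeneous sections; in \cite{FQ} such spaces carry the superscript ``fin''.

\section{Boson-fermion MOSVAs and canonically twisted modules}\label{sec:alg}

\subsection{The axioms}
We summarize \cite[Definitions 2.1 and 2.2]{FQ}. A \emph{$\frac12\Z$-graded MOSVA} is a lower-bounded graded space $V=\coprod_kV_{(k)}$ with a vacuum $\1$ and vertex operators $Y(u,x)$. The \emph{formal axioms} require that, for $u\in V_{(k)}$, the coefficient of $x^{j-k}$ in $Y(u,x)$ raise weights by $j$, and that
\[
Y(\1,x)=\mathrm{id},\qquad Y(u,x)\1=u+xD_Vu+O(x^2),\qquad
\tfrac{d}{dx}Y(u,x)=Y(D_Vu,x)=[D_V,Y(u,x)].
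\]
The \emph{analytic axioms} concern the series
\begin{equation}\label{eq:series}
\langle v',Y(u_1,z_1)\cdots Y(u_n,z_n)v\rangle,\qquad
\langle v',Y(Y(u_1,z_1-z_2)u_2,z_2)v\rangle,
\end{equation}
where $v'$ is in the graded dual. They must converge absolutely, for $|z_1|>\dots>|z_n|>0$ and $|z_2|>|z_1-z_2|>0$ respectively, to rational functions with poles only at $z_i=0$ and $z_i=z_j$. For $n=2$ the two sums must agree on the common domain.

A \emph{canonically twisted module} is a lower-bounded graded superspace $W$, with weight operator $\mathbf d_W$, and operators
\[
Y_W(u,x)=\sum_jy_j(u)x^{j-k}\qquad(u\in V_{(k)}),
\]
where $y_j(u)$ raises weights by $j$ and has parity $2k$, and $Y_W(\1,x)=\mathrm{id}$. The analytic axioms are imposed with two changes. The rational functions are multiplied by $z_i^{1/2}$ for each $u_i$ of nonintegral weight, with the same branch of the logarithm in every variable. The sum of the second series is prescribed only where $|\arg z_1-\arg z_2|<\pi/2$. We write
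\[
o(u)=y_0(u)=\Res_xx^{k-1}Y_W(u,x)
\]
and extend $o$ linearly to $V$.

\subsection{The algebraic construction}\label{ss:constr}
Let $\fh=\fh^\rB\oplus\fh^\rF$ be the orthogonal sum of an even and an odd complex vector space of the same finite dimension, each with a nondegenerate symmetric form $(\cdot,\cdot)$. Consider the tensor algebras
\[
\bV=T\bigl(\fh^\rB\otimes t^{-1}\C[t^{-1}]\ \oplus\ \fh^\rF\otimes t^{-1/2}\C[t^{-1}]\bigr),\qquad
\bF=T\bigl(\fh\otimes t^{-1}\C[t^{-1}]\bigr).
\]
The letter $a\otimes t^{-r}$ has weight $r$ and parity $|a|$. Write $\bF_m$ for the weight spaces of $\bF$ and $\theta$ for its parity involution. For $r>0$, the mode $a(-r)$ is left multiplication by $a\otimes t^{-r}$, and $a(r)$ is the superderivation sending $b\otimes t^{-s}$ to $r^{1-|a|}(a,b)\delta_{rs}$. Zero modes act as zero on $\bV$. If $H$ is a $\Z_2$-graded $T(\fh)$-module, the nonzero modes act on the first factor of $W=\bF\otimes H$, and $a(0)=\theta^{|a|}\otimes a$. Put
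\[
a(x)=\sum_{n\in\Z}a(n+|a|/2)x^{-n-1}\ \text{ on }\bV,\qquad
a_W(x)=\sum_{n\in\Z}a(n)x^{-n-1+|a|/2}\ \text{ on }W.
\]
For $u=a_1(-m_1+|a_1|/2)\cdots a_n(-m_n+|a_n|/2)\1$ and $\partial^{(m)}=\frac1{m!}\frac{d^m}{dx^m}$, define
\[
Y(u,x)={:}\prod_i\partial^{(m_i-1)}a_i(x){:}\,,\qquad
\bar Y_W(u,x)=\cN\Bigl(\prod_i\partial^{(m_i-1)}(a_i)_W(x)\Bigr).
\]
Both normal orderings move negative modes to the left and zero modes to the right, with the Koszul sign, and keep the order inside each of the three blocks.

The ordering $\cN$ also modifies the block $w$ of zero modes, by the recursion in \cite[Section 4.2]{FHQ}. We use only the following features of it. The result $\cN(w)$ is $w$ plus a combination of the subwords obtained by deleting pairs of fermionic letters, with coefficients that are universal polynomials in their pairings. If $w$ has exactly two fermionic letters $a,b$, and $w'$ is the word of its bosonic letters, then
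\begin{equation}\label{eq:twoferm}
\cN(w)=w-\tfrac12(a,b)\,w'
\end{equation}
(compare the proof of \cite[Theorem 4.4]{FQ}). Finally, with $\{f_i\}$ an orthonormal basis of $\fh^\rF$, set $Y_W(u,x)=\bar Y_W(e^{\Delta(x)}u,x)$, where
\[
\Delta(x)=\frac12\sum_i\sum_{m,n\ge1}C_{mn}f_i(m-\tfrac12)f_i(n-\tfrac12)x^{1-m-n},\qquad
C_{mn}=\frac{m-n}{2(m+n-1)}\binom{-1/2}{m-1}\binom{-1/2}{n-1}.
\]

\begin{thm}[{\cite[Theorems 3.5 and 4.3]{FHQ}; see also \cite[Section 2.2]{FQ}}]\label{thm:FHQ}
The triple $(\bV,Y,\1)$ is a $\frac12\Z$-graded MOSVA. For every $\Z_2$-graded $T(\fh)$-module $H$, the pair $(\bF\otimes H,Y_W)$ is a canonically twisted $\bV$-module.
\end{thm}

Let $u$ have at most $n$ letters. The formulas above show that $y_j(u)$ acts on $\bF_m\otimes H$ through an element of
\[
\Hom(\bF_m,\bF_{m+j})\otimes T^{\le n}(\fh)
\]
that does not depend on $H$. We call this element the \emph{symbol} of $y_j(u)$. It is recovered by taking $H=T(\fh)$ and acting on $\bF_m\otimes1$. The symbols and the coefficients of $Y$ are equivariant under the even isometries of $\fh$.

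Let $\zeta(u)\in T(\fh)$ be the symbol of $o(u)$ on $\bF_0=\C$. Positive modes kill $\bF_0$, so only the terms consisting entirely of zero modes contribute to $\zeta$. For a word $w=a_1\cdots a_n$ put $\widehat w=a_1(-1+|a_1|/2)\cdots a_n(-1+|a_n|/2)\1$. Since $C_{11}=0$, we have $\Delta(x)\widehat w=0$. Hence
\begin{equation}\label{eq:zeta}
\zeta(\widehat w)=\cN(w),\qquad
\zeta\bigl(a(-2)b(-1)\1\bigr)=\zeta\bigl(a(-1)b(-2)\1\bigr)=-ab\quad(a,b\in\fh^\rB).
\end{equation}

\section{A geometric construction for arbitrary Courant algebroids}\label{sec:geom}

\subsection{Courant algebroids and parallel sections}
A \emph{Courant algebroid} is a real vector bundle $E\to M$ with a nondegenerate symmetric pairing $h$, an anchor $\rho:E\to TM$, and a bilinear bracket $\circ$ on sections. With $Df$ defined by $h(Df,a)=\rho(a)f$, the axioms are
\begin{gather*}
a\circ(b\circ e)=(a\circ b)\circ e+b\circ(a\circ e),\qquad
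\rho(a\circ b)=[\rho(a),\rho(b)],\qquad
a\circ fb=f\,a\circ b+(\rho(a)f)b,\\
\rho(a)h(b,e)=h(a\circ b,e)+h(b,a\circ e),\qquad
a\circ b+b\circ a=Dh(a,b).
\end{gather*}
They imply $\rho(Df)=0$, $Df\circ a=0$, $a\circ Df=D(\rho(a)f)$, and
\begin{equation}\label{eq:leftleibniz}
(fa)\circ b=f\,a\circ b-(\rho(b)f)a+h(a,b)Df.
\end{equation}
In particular $h(Df,Df)=0$, so $\rho=0$ when $h$ is definite. The algebroid is \emph{regular} if $\rho$ has constant rank and \emph{transitive} if $\rho$ is onto. For a local frame $\{e_i\}$ with constant Gram matrix, we write $\{e^i\}$ for the $h$-dual frame and $\beta_{ijl}=h(e_i\circ e_j,e_l)$. The last two axioms show that $\beta$ is totally skew.

A \emph{generalized metric} is an orthogonal splitting $E=E_+\oplus E_-$ with $\pm h$ positive definite on $E_\pm$. Let $r_\pm$ be the ranks and $\pi_\pm$ the projections, and put $\cG=\pi_+-\pi_-$ and $G=h(\cG\cdot,\cdot)$. A frame is \emph{adapted} if $h(e_i,e_j)=\epsilon_i\delta_{ij}$ and $\cG e_i=\epsilon_ie_i$, with $\epsilon_i=\pm1$. Adapted frames form a principal bundle with group $\sO=O(r_+)\times O(r_-)$.

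An \emph{$E$-connection} on a sheaf of $C^\infty$-modules is a family of operators $\nabla_a$, $C^\infty$-linear in the section $a$, with $[\nabla_a,f]=\rho(a)f$. A \emph{metric generalized connection} is a real $E$-connection on $E$ preserving $h$ and $\cG$. Generalized metrics always exist. So do metric generalized connections: take ordinary metric connections on $E_\pm$ and differentiate along $\rho(a)$. We fix $\cG$ and $\nabla$, with no condition on the torsion.

Each representation of $\sO$ gives an associated bundle with an $E$-connection. We write $\Pi_U$ for its parallel sections over an open set $U$. By the Leibniz rule, \emph{an $\sO$-equivariant multilinear map sends parallel sections to parallel sections}. This fact will replace the holonomy principle.

Let $\sE=E^\rB\oplus E^\rF$ be the sum of an even and an odd copy of $E\otimes\C$. The two copies of $e_i$ are denoted $\alpha_i$ and $\psi_i$. We equip $E^\rB$ with a form $\gamma$ and $E^\rF$ with the form $\lambda h$, where
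\[
(\gamma,\lambda)=(h,1)\qquad\text{or}\qquad(\gamma,\lambda)=(-G,2).
\]
The first choice is that of \cite{FQ}. The second is needed only for positivity in Section \ref{ss:excited}; until then either may be used. Take for $\fh$ the typical fiber of $\sE$, and let $\mathcal V_k$ and $\cF_m$ be the bundles associated with $\bV_{(k)}$ and $\bF_m$.

\subsection{A sheaf of MOSVAs}

\begin{thm}\label{thm:mosva}
For every Courant algebroid and every open set $U$, the space $V_U=\coprod_k\Pi_U(\mathcal V_k)$ is a $\frac12\Z$-graded MOSVA under the pointwise vertex operators. Restrictions are homomorphisms, and $U\mapsto V_U$ is a sheaf in each weight.
\end{thm}

\begin{proof}
The vacuum, the operator $D_\bV$ and the coefficients of $Y$ are equivariant, so they are defined on $V_U$. The formal axioms hold pointwise, and the last sentence of the theorem is clear.

Fix weights $k_1,\dots,k_n,m,d$. Each coefficient of the weight $d$ part of $Y(u_1,x_1)\cdots Y(u_n,x_n)v$ is an equivariant multilinear map
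\[
\bV_{(k_1)}\times\dots\times\bV_{(k_n)}\times\bV_{(m)}\longrightarrow\bV_{(d)}.
\]
Such maps form a finite-dimensional space; let $\{\phi_\nu\}$ be a basis. The series is then $\sum_\nu f_\nu(x_1,\dots,x_n)\phi_\nu(u_1,\dots,u_n,v)$, with scalar series $f_\nu$. Each $f_\nu$ is a finite linear combination of series of the first type in \eqref{eq:series} for $\bV$. By Theorem \ref{thm:FHQ}, it converges absolutely to a rational function of the required kind. For $n=2$ the iterate is likewise $\sum_\nu g_\nu\phi_\nu$, and the sums of $f_\nu$ and $g_\nu$ agree on the common domain.

Now let $u_i$ and $v$ be parallel sections. Each $\phi_\nu(u_1,\dots,u_n,v)$ lies in $V_U$. For any functional $v'$ on $\Pi_U(\mathcal V_d)$, the two series in \eqref{eq:series} are the finite sums $\sum_\nu f_\nu\langle v',\phi_\nu(u_1,\dots,v)\rangle$ and $\sum_\nu g_\nu\langle v',\phi_\nu(u_1,u_2,v)\rangle$. This proves the analytic axioms.
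\end{proof}

For transitive $E$ this is the algebra of \cite[Theorem 3.2]{FQ}. In general its weight zero part consists of the functions constant along the leaves of $\rho$, and can be infinite-dimensional.

\subsection{The algebra of parallel symbols}
Put
\[
A_U^{d,m}=\Pi_U\bigl(\Hom(\cF_m,\cF_d)\otimes T(\sE)\bigr),\qquad A_U=\coprod_{d,m}A_U^{d,m}.
\]
Composition in the first factor and multiplication in the second, with no signs, make $A_U$ an associative superalgebra. It contains the identities $1_m$ of the bundles $\cF_m$, and $A_U^{0,0}=\Pi_U(T(\sE))$. A \emph{graded $A_U$-module} is a $\Z_2$-graded module $W=\coprod_{m\geq0}W_{(m)}$ with $W_{(m)}=1_mW$. By equivariance, for homogeneous $u\in V_U$ the pointwise symbols of $y_j(u)$ lie in the spaces $A_U^{m+j,m}$.

\begin{prop}\label{prop:symbols}
Every graded $A_U$-module is a canonically twisted $V_U$-module, on which $y_j(u)$ acts through its symbols.
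\end{prop}

\begin{proof}
The conditions on weights, on parity and on the vacuum hold for the symbols. For the analytic axioms, fix $k_1,\dots,k_n,m,d$ and put $L=2\sum k_i$. Each $u_i\in\bV_{(k_i)}$ has at most $2k_i$ letters. The coefficients of $Y(u_1,x)u_2$ have at most $2k_1+2k_2$ letters. Hence, from weight $m$ to weight $d$, every coefficient of a product or iterate of twisted vertex operators has its symbol given by an equivariant multilinear map
\[
\bV_{(k_1)}\times\dots\times\bV_{(k_n)}\longrightarrow\Hom(\bF_m,\bF_d)\otimes T^{\le L}(\fh).
\]
These maps again form a finite-dimensional space. Expand the product and the iterate in a basis $\{\phi_\nu\}$, with scalar series $f_\nu$ and $g_\nu$.

The series $f_\nu$ and $g_\nu$ are finite linear combinations of matrix coefficients of the module $\bF\otimes T(\fh)$, with the same linear combination for both when $n=2$. By Theorem \ref{thm:FHQ} they satisfy the analytic axioms. For parallel $u_i$ we have $\phi_\nu(u_1,\dots,u_n)\in A_U^{d,m}$. The matrix coefficients in $W$ are therefore the finite sums $\sum_\nu f_\nu\langle w',\phi_\nu(u_1,\dots,u_n)w\rangle$, and the analogous sums with $g_\nu$.
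\end{proof}

\subsection{A sheaf of canonically twisted modules}
Let $\Cl(E)$ be the complex Clifford bundle, with $c(e)^2=h(e,e)$. A \emph{graded Clifford module} is a $\Z_2$-graded sheaf $\cS$ of modules over the sections of $\Cl(E)$, on which each $c(e)$ is odd. It has \emph{finite rank} if it is the sheaf of sections of a vector bundle. Fix an even $E$-connection $\nabla^\cS$ on $\cS$. We do not require it to be compatible with Clifford multiplication.

Following \cite[Section 3.3]{FQ}, we combine differentiation and Clifford multiplication, but we now allow coefficients in any associated bundle $\mathcal X$. Define $\A:\mathcal X\otimes\cS\to\sE^*\otimes\mathcal X\otimes\cS$ by
\[
\A_{(X,Y)}(\xi\otimes s)=\nabla_X\xi\otimes s+\xi\otimes\nabla^\cS_Xs+\xi\otimes c(Y)s\qquad(X\in E^\rB,\ Y\in E^\rF).
\]
Iterating, with each new covector placed on the left, gives $\A^l:\cF_m\otimes\cS\to(\sE^*)^{\otimes l}\otimes\cF_m\otimes\cS$. A section $\sigma$ of $\Hom(\cF_m,\cF_d)\otimes\sE^{\otimes l}$ defines, by contraction in the given order, a bundle map $\check\sigma:(\sE^*)^{\otimes l}\otimes\cF_m\to\cF_d$. Put
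\[
\Psi(\sigma)=(\check\sigma\otimes1)\circ\A^l:\ \cF_m\otimes\cS\longrightarrow\cF_d\otimes\cS .
\]
The restriction of $\Psi$ to $A_U^{0,0}$ is denoted $\Phi$. It is given by the same formula as the action $\Phi_U$ of \cite{FQ}.

\begin{thm}\label{thm:module}
The map $\Psi$ makes $W_U=\coprod_m(\cF_m\otimes\cS)(U)$ a graded $A_U$-module, and hence a canonically twisted $V_U$-module. These modules form a sheaf in each weight, and $(W_U)_{(0)}=\cS(U)$. Every vertex operator component is a differential operator in each weight, and $o(v)$ acts on $\cS(U)$ as $\Phi(\zeta(v))$.
\end{thm}

\begin{proof}
If $\phi:\mathcal X\to\mathcal X'$ is a parallel bundle map, then $\A\circ(\phi\otimes1)=(1\otimes\phi\otimes1)\circ\A$. Let $\sigma$ and $\tau$ be composable parallel symbols of tensor degrees $k$ and $l$. Applying this identity $k$ times, we get
\[
\Psi(\sigma)\Psi(\tau)=(\check\sigma\otimes1)\,\A^k\,(\check\tau\otimes1)\,\A^l
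=(\check\sigma\otimes1)(1\otimes\check\tau\otimes1)\,\A^{k+l}=\Psi(\sigma\tau).
\]
Also $\Psi(1_m)$ is the identity. Since $\nabla^\cS$ is even and $c(Y)$ is odd, $\Psi$ preserves parity. Now apply Proposition \ref{prop:symbols}. The remaining assertions follow from the definitions.
\end{proof}

There is also an induced graded $A_U$-module with the same weight zero part:
\[
\widetilde W_U=\coprod_mA_U^{m,0}\otimes_{A_U^{0,0}}\cS(U).
\]
The map $\sigma\otimes s\mapsto\Psi(\sigma)s$ is a homomorphism $\widetilde W_U\to W_U$ and is the identity in weight zero. The next proposition shows that $\widetilde W_U$ extends the construction of Fang and Qi.

\begin{prop}\label{prop:compare}
In the setting of \cite{FQ}, with $U$ connected, their module $W^0_U$ is the submodule of $\widetilde W_U$ generated by $\cS(U)$.
\end{prop}

\begin{proof}
Fix $p\in U$. By definition, $W_U^0$ is the submodule generated by $\cS(U)$ in
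\[
W_{p,U}=\bigl(\cF_p\otimes T(\sE_p)\bigr)\otimes_{A_U^{0,0}}\cS(U),
\]
where vertex operators act through their symbols at $p$. By \cite[Theorem 3.1]{FQ}, evaluation at $p$ identifies $\coprod_mA_U^{m,0}$ with the holonomy invariants in $\cF_p\otimes T(\sE_p)$. Averaging over the closure of the holonomy group in $\sO$ is a right $A_U^{0,0}$-linear projection onto these invariants. Hence the homomorphism $\widetilde W_U\to W_{p,U}$ given by evaluation at $p$ is injective, and its image contains the generators.
\end{proof}

\section{Dirac generating operators and vertex operators}\label{sec:dirac}

\subsection{Dirac generating operators without a spinor bundle}
A \emph{Dirac generating operator} on a graded Clifford module is an odd operator $\ds$ of order at most one such that
\begin{enumerate}
\item[(D1)] $[[\ds,f],c(a)]=\rho(a)f$;
\item[(D2)] $[[\ds,c(a)],c(b)]=c(a\circ b)$;
\item[(D3)] $\ds^2$ is multiplication by a function.
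\end{enumerate}
On a module of finite rank, an \emph{admissible pairing} is a positive density-valued Hermitian pairing for which the even and odd parts are orthogonal and $c(e)^*=c(\cG e)$ for real $e$. It defines formal adjoints of differential operators.

\begin{lem}\label{lem:lie}
Let $\ds$ be an odd operator satisfying \textup{(D2)}, and put $\cL_a=[\ds,c(a)]$. Then
\begin{gather}
[\ds,f]=\tfrac12c(Df),\label{eq:symbol}\\
[\cL_a,f]=\rho(a)f,\qquad[\cL_a,c(b)]=c(a\circ b),\qquad\cL_{fa}=f\cL_a+\tfrac12c(Df)c(a),\label{eq:L1}\\
[\ds^2,f]=\tfrac12\cL_{Df},\qquad[[\ds^2,c(a)],c(b)]=\cL_{a\circ b}-[\cL_a,\cL_b].\label{eq:square}
\end{gather}
In particular, $\ds$ has order at most one and satisfies \textup{(D1)}. If it also satisfies \textup{(D3)}, then
\begin{equation}\label{eq:L2}
\cL_{Df}=0,\qquad[\cL_a,\cL_b]=\cL_{a\circ b}.
\end{equation}
\end{lem}

\begin{proof}
We have $[\ds,c(a)^2]=[\cL_a,c(a)]=c(a\circ a)=\frac12c(Dh(a,a))$. Locally every function is a linear combination of functions $h(a,a)$, so \eqref{eq:symbol} holds. The other identities follow from \eqref{eq:symbol}, (D2), the Jacobi identity and $[\ds^2,\cdot]=[\ds,[\ds,\cdot]]$.
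\end{proof}

We first describe a module that exists for every $E$. Let $C$ be the typical fiber of $\Cl(E)$ and $\mathcal D$ the sheaf of differential operators on half-densities. A change $g$ of adapted frames has, locally, a smooth $C$-valued lift $\tilde g$, unique up to sign. Its values are products of unit vectors of $\R^{r_+}$ and $\R^{r_-}$, and $(-1)^{|\tilde g|}\tilde g\,c(v)\tilde g^{-1}=c(gv)$. The automorphisms
\[
P\longmapsto(-1)^{|\tilde g||P|}\,\tilde gP\tilde g^{-1}
\]
of $C\otimes\mathcal D$ do not depend on the sign, so they satisfy the cocycle condition. They define a sheaf of superalgebras $\fD_E$, in which the centralizer of the functions is $\Cl(E)$.

The algebra $C\otimes\mathcal D$ has a linear anti-involution $t$, which is the transpose on $\mathcal D$ and fixes each $c(e)$. It also has an antilinear anti-involution $*$, which is the formal adjoint on $\mathcal D$ and sends $c(e)$ to $c(\cG e)$ for real $e$. Since $\tilde g^t=\pm\tilde g^{-1}$ and $\tilde g^*=\tilde g^{-1}$, both descend to $\fD_E$.

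\begin{prop}[cf.\ \cite{AX,Se,SV,GMX}]\label{prop:universal}
For every Courant algebroid, the local expressions
\begin{equation}\label{eq:universal}
\ds=\frac12\sum_ic(e^i)\Lie_{\rho(e_i)}-\frac1{24}\sum_{i,j,l}\beta_{ijl}\,c(e^i)c(e^j)c(e^l)
\end{equation}
in adapted frames define a global section of $\fD_E$. It acts as a Dirac generating operator on every graded $\fD_E$-module, in particular on $\fD_E$ itself.
\end{prop}

\begin{proof}
The expression \eqref{eq:universal} satisfies $\ds^t=-\ds$ and \eqref{eq:symbol}, and hence the first and third identities in \eqref{eq:L1}. We compute
\[
[\ds,c(e_i)]=\Lie_{\rho(e_i)}-\frac14\sum_{j,l}\beta_{ijl}c(e^j)c(e^l),
\]
which gives (D2) on the frame. The two identities just mentioned match the Leibniz rules of $\circ$ in its two arguments, so (D2) holds for all sections.

Under $\Cl(E)\cong\Lambda E$, the supercommutator with $c(a)$ is twice the contraction with $a$. The difference of two expressions \eqref{eq:universal} commutes with functions and has vanishing double contractions. Being odd, it is a vector. Vectors are fixed by $t$, while the difference is $t$-skew, so it is zero.

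By \eqref{eq:L1} and the Courant axioms, $\cL_{Df}$ and $\cL_{a\circ b}-[\cL_a,\cL_b]$ commute with all functions and all $c(e)$. They are therefore functions. They are also $t$-skew, so they vanish. By \eqref{eq:square}, $\ds^2$ is an even section of $\Cl(E)$ with vanishing double contractions, that is, a function.
\end{proof}

For regular algebroids there is a module of finite rank.

\begin{thm}\label{thm:regular}
Every regular Courant algebroid has a canonical nonzero graded Clifford module $\cS_E$ of finite rank with a canonical Dirac generating operator $\ds$. A generalized metric determines an admissible pairing on $\cS_E$ and a metric generalized connection on $E$. If $h$ is definite of sign $\epsilon$, then $\ds^*=-\epsilon\ds$.
\end{thm}

\begin{proof}
Let $K=\ker\rho$, let $\sT=\rho(E)$, and let $\sT^0\subset T^*M$ be its annihilator. The bundle $K^\perp\cong\sT^*$ is spanned by the sections $Df$ and lies in $K$. The quotient $\fg=K/K^\perp$ is a bundle of quadratic Lie algebras \cite{CSX}. Define
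\[
\cS_E=\bigl(\Cl(E)/\Cl(E)K^\perp\bigr)\otimes\Lambda,\qquad\Lambda=\det\sT^*\otimes|\det\sT^0|^{1/2}.
\]

\emph{Step 1: Lie derivatives.}
The operator $a\circ$ extends to a derivation $\ad_a$ of the sections of $\Cl(E)$. It preserves $K$ and $K^\perp$. By \eqref{eq:leftleibniz},
\[
\ad_{fa}=f\ad_a+\bigl[\tfrac12c(Df)c(a),\,\cdot\,\bigr].
\]
Modulo the left ideal $\Cl(E)K^\perp$, right multiplication by $\frac12c(Df)c(a)$ is multiplication by $\rho(a)f$. On $\Lambda$, the Lie derivative along sections $X$ of $\sT$ satisfies $\Lie_{fX}=f\Lie_X+X(f)$. The two scalar terms cancel, and so the operators
\[
\cL_a=\ad_a\otimes1+1\otimes\Lie_{\rho(a)}
\]
on $\cS_E$ satisfy \eqref{eq:L1}. They satisfy \eqref{eq:L2} by the Courant axioms.

\emph{Step 2: the operator.}
For a local frame with constant Gram matrix, put
\begin{equation}\label{eq:dreg}
\ds=\frac12\sum_ic(e^i)\cL_{e_i}+\frac1{12}\sum_{i,j,l}\beta_{ijl}\,c(e^i)c(e^j)c(e^l).
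\end{equation}
This operator satisfies \eqref{eq:symbol}, and
\[
[\ds,c(e_l)]=\cL_{e_l}+\frac12\sum_{i,j}(\beta_{ilj}+\beta_{lij})c(e^i)c(e^j)=\cL_{e_l}.
\]
By the third identity in \eqref{eq:L1}, $[\ds,c(a)]=\cL_a$ for all $a$. Thus (D2) holds.

We now choose the frame. Take leafwise coordinates $x^i$ in a foliated chart and put $\xi^i=Dx^i$. Choose sections $X_i$ with $h(X_i,X_j)=0$ and $h(X_i,\xi^j)=\delta_i^j$. Complete these by an orthonormal frame $\{r_p\}$ of their orthogonal complement, which lies in $K$ and projects isomorphically onto $\fg$. Let $N\cong\Cl(\fg)\otimes\Lambda$ be the image of $\Cl(K)\otimes\Lambda$ in $\cS_E$. It is preserved by every $\cL_a$ and killed by every $c(\xi^i)$.

On $N$, the terms $c(X_i)\cL_{\xi^i}$ and $c(\xi^i)\cL_{X_i}$ of \eqref{eq:dreg} vanish. A coefficient $\beta$ with an argument $\xi^i$ is zero. A cubic term whose coefficient has an argument $X_i$ and no argument $\xi^j$ contains the factor $c(\xi^i)$, which anticommutes with the other two factors; such a term kills $N$. Therefore, for sections $u$ of $\Cl(\fg)$ and $\mu$ of $\Lambda$,
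\begin{equation}\label{eq:onN}
\ds(u\otimes\mu)=\Bigl(\frac12\sum_pc(r^p)\ad_{r_p}u+\chi u\Bigr)\otimes\mu,\qquad
\chi=\frac1{12}\sum_{p,q,s}h([r_p,r_q],r_s)\,c(r^p)c(r^q)c(r^s).
\end{equation}
The section $\chi$ of $\Cl(\fg)$ is independent of all choices, and $\ds(1\otimes\mu)=\chi\otimes\mu$. Since the sections $1\otimes\mu$ generate $\cS_E$, this value and the relations $[\ds,c(a)]=\cL_a$ determine $\ds$. Hence the local operators glue.

\emph{Step 3: the square.}
Each $\ad_a$ acts on $\fg$ as a derivation of both the bracket and the metric, so $\ad_a\chi=0$. For $r\in\fg$, the commutator with $[\chi,c(r)]$ is the derivation $-2\ad_r$ of $\Cl(\fg)$. Thus $[\chi^2,c(r)]=2\ad_r\chi=0$, and $\chi^2$ is a function. (This is Kostant's identity \cite{Ko}.) By \eqref{eq:onN},
\[
\ds^2(1\otimes\mu)=\chi^2\otimes\mu,\qquad
\ds\cL_a(1\otimes\mu)=\chi\otimes\Lie_{\rho(a)}\mu=\cL_a\ds(1\otimes\mu).
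\]
By \eqref{eq:square} and \eqref{eq:L2}, the operator $[\ds^2,c(a)]=[\ds,\cL_a]$ supercommutes with every $c(b)$. It kills the generators, so it is zero. Hence $\ds^2$ is $\Cl(E)$-linear and equals multiplication by $\chi^2$. This proves (D3).

\emph{Step 4: the metric data.}
Declare the ordered monomials in an adapted frame to be orthonormal. This gives a Hermitian metric on $\Cl(E)$ for which $c(e)^*=c(\cG e)$. The quotient by $\Cl(E)K^\perp$ inherits such a metric, because the orthogonal complement of a left ideal is a left ideal. The metric $G$ on $K^\perp\cong\sT^*$ trivializes $|\det\sT^*|$, and so identifies $\Lambda\otimes\Lambda$ with $|\det T^*M|$. This gives the admissible pairing.

For the connection, use the decomposition $E=K^\perp\oplus\cG K^\perp\oplus(K\cap\cG K)$. On $K^\perp$ take the leafwise Levi-Civita connection of $G$, and transfer it to the second summand by $\cG$. The third summand is $\cG$-stable and isomorphic to $\fg$. By \eqref{eq:leftleibniz}, $\ad$ is an $E$-connection on $\fg$, and it preserves $h$. We take its block diagonal part with respect to the eigenbundles of $\cG$. The direct sum preserves $h$ and $\cG$.

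Finally, if $h$ is definite of sign $\epsilon$, then $\fg=E$ and \eqref{eq:onN} describes $\ds$ completely. The operator $\ad_{r_p}$ is skew-Hermitian and commutes with $c(r^p)$, while $c(r^p)^*=\epsilon c(r^p)$ and $\chi^*=-\epsilon\chi$. Hence $\ds^*=-\epsilon\ds$.
\end{proof}

\begin{remark}
Over a point, $\ds$ is Kostant's cubic Dirac operator \cite{Ko} with coefficients in the spin representation. For an exact Courant algebroid with three-form $H$, in the conventions of \cite{FQ}, letting $\Cl(E)$ act on top forms identifies $\cS_E$ with $\Lambda^\bullet T^*M$, up to a shift of parity. Then $\ds=d-H\wedge$, because both operators kill top forms and have the same supercommutators with Clifford multiplication.
\end{remark}

The regularity assumption in Theorem \ref{thm:regular} cannot be dropped.

\begin{thm}\label{thm:counter}
There is a Courant algebroid on $S^1\times S^2$, transitive outside two points, that has no Dirac generating operator on any nonzero graded Clifford module of finite rank.
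\end{thm}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Vertex operators realizing the Dirac operators and the Hodge Laplacian}

\begin{definition}
A \emph{Dirac pair} on a graded Clifford module is a pair $(\ds,\ds^\dagger)$ of odd operators with
\[
[\ds,f]=\tfrac12c(Df),\qquad[\ds^\dagger,f]=-\tfrac12c(\cG Df),
\]
and with $\ds^\dagger=-\epsilon\ds$ if $h$ is definite of sign $\epsilon$. Its \emph{Hodge Laplacian} is $\cH=\ds\ds^\dagger+\ds^\dagger\ds$.
\end{definition}

\begin{lem}\label{lem:connection}
Two odd operators $\ds,\ds^\dagger$ form a Dirac pair if and only if there is an even $E$-connection $\nabla^\cS$ such that, in adapted frames,
\begin{equation}\label{eq:pair}
\ds=\frac12\sum_i\epsilon_ic(e_i)\nabla^\cS_{e_i},\qquad
\ds^\dagger=-\frac12\sum_ic(e_i)\nabla^\cS_{e_i}.
\end{equation}
The pair and $\nabla$ determine such a connection canonically.
\end{lem}

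\begin{proof}
Since $Df=\sum_i\epsilon_i(\rho(e_i)f)e_i$, the operators \eqref{eq:pair} form a Dirac pair. Conversely, given a Dirac pair, put
\[
\nabla'_a=[\ds,c(a)]-\frac12\sum_i\epsilon_ic(e_i)c(\nabla_{e_i}a).
\]
When $a$ is replaced by $fa$, each of the two terms acquires the extra summand $\frac12c(Df)c(a)$, and these cancel. Also $[\nabla'_a,f]=\rho(a)f$. So $\nabla'$ is an even $E$-connection. The odd operators
\[
B_\pm=\pm\ds-\ds^\dagger-\sum_{\epsilon_i=\pm1}c(e_i)\nabla'_{e_i}
\]
commute with functions, because $[\pm\ds-\ds^\dagger,f]=\pm c(\pi_\pm Df)=\sum_{\epsilon_i=\pm1}(\rho(e_i)f)c(e_i)$. If $r_\pm=0$, then $B_\pm=0$ by the definition of a Dirac pair. Define
\[
\nabla^\cS_a=\nabla'_a+\frac1{r_+}c(\pi_+a)B_+-\frac1{r_-}c(\pi_-a)B_-,
\]
omitting a term if its denominator is zero. Then $\sum_{\epsilon_i=\pm1}c(e_i)\nabla^\cS_{e_i}=\pm\ds-\ds^\dagger$, which is equivalent to \eqref{eq:pair}.
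\end{proof}

The following states are $\sO$-invariant and therefore belong to every $V_U$. For $\lambda=1$ they are the states of \cite[Section 4.2]{FQ}.
\begin{align*}
v_{\ds}&=\frac12\sum_i\epsilon_i\psi_i(-\tfrac12)\alpha_i(-1)\1,\qquad\qquad
v_{\ds^\dagger}=-\frac12\sum_i\psi_i(-\tfrac12)\alpha_i(-1)\1,\\
v_\cH&=-\frac14\sum_{i,j}(\epsilon_i+\epsilon_j)\psi_i(-\tfrac12)\alpha_i(-1)\psi_j(-\tfrac12)\alpha_j(-1)\1
+\frac\lambda8\sum_i\bigl(\alpha_i(-2)\alpha_i(-1)+\alpha_i(-1)\alpha_i(-2)\bigr)\1 .
\end{align*}

\begin{thm}\label{thm:main}
Let $E$ be any Courant algebroid with a generalized metric and a metric generalized connection. Let $(\ds,\ds^\dagger)$ be a Dirac pair on a graded Clifford module $\cS$, and give $\cS$ the connection of Lemma \ref{lem:connection}. Let $U$ be open, and let $W$ be either of the twisted $V_U$-modules $W_U$ and $\widetilde W_U$, so that $W_{(0)}=\cS(U)$.
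\begin{enumerate}
\item The components
\[
\Res_xx^{1/2}Y_W(v_{\ds},x),\qquad\Res_xx^{1/2}Y_W(v_{\ds^\dagger},x),\qquad\Res_xx^2Y_W(v_\cH,x)
\]
act on $\cS(U)$ as $\ds$, $\ds^\dagger$ and $\cH$, respectively.
\item The operators $o(v)$ on $\cS(U)$, for $v\in V_U$, are exactly the operators $\Phi(\tau)$, for $\tau\in\Pi_U(T(\sE))$. They form an algebra, which contains every noncommutative polynomial in $\ds$ and $\ds^\dagger$.
\end{enumerate}
\end{thm}

\begin{proof}
In both modules, $o(v)$ acts on weight zero as $\Phi(\zeta(v))$. Consider the parallel tensors $\tau_1=\frac12\sum_i\epsilon_i\psi_i\alpha_i$ and $\tau_2=-\frac12\sum_i\psi_i\alpha_i$. In a fermionic direction $\A$ is Clifford multiplication, so $\Phi(\psi_i\alpha_i)=c(e_i)\nabla^\cS_{e_i}$. By \eqref{eq:pair}, $\Phi(\tau_1)=\ds$ and $\Phi(\tau_2)=\ds^\dagger$.

By \eqref{eq:zeta} we have $\zeta(v_{\ds})=\tau_1$ and $\zeta(v_{\ds^\dagger})=\tau_2$. The quartic part of $v_\cH$ is $\widehat w$ for $w=\tau_1\tau_2+\tau_2\tau_1$. Using \eqref{eq:twoferm}, \eqref{eq:zeta} and $(\psi_i,\psi_j)=\lambda\epsilon_i\delta_{ij}$, we find
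\[
\zeta(v_\cH)=\tau_1\tau_2+\tau_2\tau_1+\frac\lambda4\sum_i\alpha_i\alpha_i-\frac\lambda4\sum_i\alpha_i\alpha_i=\tau_1\tau_2+\tau_2\tau_1 .
\]
Since $\Phi$ is multiplicative on parallel tensors, this proves (1).

The map $\zeta$ is equivariant, so $\zeta(v)$ is parallel for every $v\in V_U$. Conversely, $\cN$ is an equivariant unitriangular endomorphism of each $T^{\le n}(\fh)$, so it has an equivariant inverse. If $\tau$ is parallel, then so is $w=\cN^{-1}\tau$. Thus $\widehat w\in V_U$ and $\zeta(\widehat w)=\tau$. This proves (2).
\end{proof}

\begin{cor}\label{cor:cases}
Theorem \ref{thm:main} realizes a Dirac generating operator $\ds$, its adjoint $\ds^\dagger=\ds^*$ and its Hodge Laplacian in each of the following cases.
\begin{enumerate}
\item $E$ is arbitrary, and $\cS=\fD_E$ with left multiplication by the element \eqref{eq:universal} and by its image under $*$.
\item $E$ is regular, and $\cS=\cS_E$. With the connection of Theorem \ref{thm:regular}, the algebra and the module depend only on $(E,\cG)$.
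\item $h$ is indefinite, and $\ds$ is any Dirac generating operator on any module of finite rank with an admissible pairing.
\item $E$, $\nabla$ and $\cS$ are as in \cite{FQ}. In this case we recover \cite[Theorem 4.4]{FQ}.
\end{enumerate}
\end{cor}

\begin{proof}
Taking the adjoint of \eqref{eq:symbol} for real $f$ gives $[\ds^*,f]=-\frac12c(\cG Df)$. If $h$ is definite, the relation $\ds^*=-\epsilon\ds$ holds in case (1) because \eqref{eq:universal} reduces to its cubic term, and in case (2) by Theorem \ref{thm:regular}. So $(\ds,\ds^*)$ is a Dirac pair in the first three cases.

In case (4), \eqref{eq:pair} holds for the Clifford-compatible connection used in \cite{FQ}, by \cite[Lemma 4.1 and Theorem 4.1]{FQ}. Compatibility shows that this connection is the $\nabla'$ of Lemma \ref{lem:connection}, so $B_\pm=0$. Now apply Proposition \ref{prop:compare} on connected open sets, and sheafify.
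\end{proof}

\subsection{The operators in positive weight}\label{ss:excited}
In this subsection $(\gamma,\lambda)=(-G,2)$, the module $\cS$ has finite rank and an admissible pairing, and $(\ds,\ds^*)$ is a Dirac pair. This covers every regular Courant algebroid, by Corollary \ref{cor:cases}(2).

The ideal of $\bF$ generated by supercommutators is stable under $\sO$, under $\theta$ and under all nonzero modes. The quotient $\bar\bF$ is the free supercommutative algebra on the same letters. Consequently, for the associated bundle $\bar\cF$, the space
\[
\bar W_U=\coprod_m(\bar\cF_m\otimes\cS)(U)
\]
is a quotient module of $W_U$ with the same weight zero part. We give $\bar\bF$ the Fock inner product in which the letters are orthogonal, $\alpha_i(-k)\1$ has squared norm $k$, and $\psi_i(-k)\1$ has squared norm $2$. It is positive and $\sO$-invariant, and for $k>0$
\begin{equation}\label{eq:modeadj}
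\alpha_i(-k)^*=-\alpha_i(k),\qquad\psi_i(-k)^*=\epsilon_i\psi_i(k).
\end{equation}
Put $\hat c(a)=\theta\otimes c(a)$, and define the twisted Dirac operator
\[
\ds_\cF=\frac12\sum_i\epsilon_i\,\hat c(e_i)\nabla^{\bar\cF\otimes\cS}_{e_i}.
\]
Let $N_\pm$ measure the weight carried by the letters from $E_\pm$, so that $N_++N_-=\mathbf d_W$.

\begin{thm}\label{thm:excited}
Let $Q=o(v_{\ds})$, acting on all of $\bar W_U$.
\begin{enumerate}
\item The formal adjoint $Q^*$ of $Q$ is $o(v_{\ds^\dagger})$, and
\[
QQ^*+Q^*Q=\ds_\cF\ds_\cF^*+\ds_\cF^*\ds_\cF+\mathbf d_W,\qquad
Q^2=\ds_\cF^{\,2}+\tfrac12(N_--N_+).
\]
\item Every compactly supported $w$ of weight $m$ satisfies $\|Qw\|^2+\|Q^*w\|^2\ge m\|w\|^2$. Hence the compactly supported solutions of $Qw=Q^*w=0$ are exactly the compactly supported $s\in\cS(U)$ with $\ds s=\ds^*s=0$.
\item If $\ds$ is a Dirac generating operator, then
\[
[[Q^2,\hat c(a)],\hat c(b)]=-R(a,b)\otimes1,
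\]
where $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{a\circ b}$ on $\bar\cF$. In particular, if $\cS\neq0$ and $Q^2$ commutes with Clifford multiplication in weight one, then $R=0$ on $E|_U$.
\end{enumerate}
\end{thm}

\begin{proof}
The weight-preserving part of $\cN\bigl((\psi_i)_W(x)(\alpha_i)_W(x)\bigr)$ has symbol $\theta\otimes\psi_i\alpha_i+q_i\otimes1$, where
\[
q_i=\sum_{k>0}\bigl(\psi_i(-k)\alpha_i(k)+\alpha_i(-k)\psi_i(k)\bigr).
\]
Therefore $Q=\ds_\cF+q$ and $o(v_{\ds^\dagger})=\ds^\dagger_\cF+q^\dagger$, where
\[
q=\frac12\sum_i\epsilon_iq_i,\qquad q^\dagger=-\frac12\sum_iq_i,\qquad
\ds^\dagger_\cF=-\frac12\sum_i\hat c(e_i)\nabla^{\bar\cF\otimes\cS}_{e_i}.
\]
By \eqref{eq:modeadj}, $q_i^*=-\epsilon_iq_i$, so $q^*=q^\dagger$. An adapted frame trivializes $\bar\cF$, with even skew-Hermitian connection matrices $\omega_i$. In this trivialization \eqref{eq:pair} gives
\begin{equation}\label{eq:localtwist}
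\ds_\cF=\theta\otimes\ds+\frac12\sum_i\epsilon_i\theta\omega_i\otimes c(e_i),\qquad
\ds^\dagger_\cF=\theta\otimes\ds^*-\frac12\sum_i\theta\omega_i\otimes c(e_i).
\end{equation}
Hence $\ds_\cF^*=\ds_\cF^\dagger$, and $Q^*=o(v_{\ds^\dagger})$.

Since $\bar\bF$ is supercommutative, $q_i$ is an odd derivation of it. It sends $\alpha_i(-k)\1$ to $-k\psi_i(-k)\1$, sends $\psi_i(-k)\1$ to $2\epsilon_i\alpha_i(-k)\1$, and kills the other letters. Checking on letters, we get $[q_i,q_j]=-4\epsilon_i\delta_{ij}N_i$, where $N_i$ measures the weight carried by the letters with index $i$. Thus
\[
[q,q^*]=\mathbf d_W,\qquad q^2=\tfrac12(N_--N_+).
\]
The endomorphisms $q$ and $q^*$ of $\bar\cF$ are parallel and odd, so they anticommute with $\ds_\cF$ and $\ds_\cF^*$. This proves (1). Pairing the first identity of (1) with $w$ and integrating by parts gives (2).

For (3), formula \eqref{eq:localtwist} gives $[\ds_\cF,\hat c(a)]=\nabla_a\otimes1+1\otimes\cL_a$. So $\ds_\cF$ satisfies (D2) for the Clifford action $\hat c$. Apply \eqref{eq:square} to $\ds_\cF$ and \eqref{eq:L2} to $\ds$, and note that $N_\pm$ commute with $\hat c$. The last assertion follows because $\bar\cF_1=\sE$.
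\end{proof}

We have identified $o(v_\cH)$ with the anticommutator of the other two components only in weight zero, and we do not claim this identity in positive weight.

\appendix
\section{Proof of Theorem \ref{thm:counter}}\label{app}

The algebroid will have isotropy $\mathfrak{sl}_2(\R)$ on its open leaf, and a Dirac generating operator will yield a finite-dimensional representation of this Lie algebra. A singular point forces the representation to have spin $\frac12$, while a two-sphere elsewhere in the leaf excludes this.

\subsection{The local model}
Equip $\mathfrak{gl}_3(\R)$ with the invariant form $h(X,Y)=\tr(XY)-\frac12\tr X\tr Y$. In terms of the matrix units $E_{jk}$ and the identity $I$, the inverse form is $\sum E_{jk}\otimes E_{kj}-I\otimes I$. Let $\mathfrak{gl}_3(\R)$ act on $\R^3$ by $\rho(E_{jk})=x_j\partial_k$. Then
\begin{equation}\label{eq:Dx}
Dx_j=\sum_kx_kE_{jk}-x_jI,\qquad\rho(Dx_j)=0.
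\end{equation}
The second equation says that the stabilizers are coisotropic. By a theorem of Li-Bland and Meinrenken \cite{LM}, an action of a quadratic Lie algebra with coisotropic stabilizers makes the trivial bundle a Courant algebroid, whose bracket on constant sections is the Lie bracket. We call the resulting algebroid $\mathfrak{gl}_3(\R)\times\R^3$ the \emph{model}. It is transitive away from the origin.

At a point $(t,0,0)$ with $t\ne0$, the kernel $K$ of the anchor consists of the matrices with zero first row, and $K^\perp$ is the isotropic space
\[
P=\operatorname{span}(E_{21},\,E_{31},\,E_{22}+E_{33}).
\]
So $\fg=K/K^\perp$ is the lower right block $\mathfrak{sl}_2(\R)$, with its trace form. By symmetry, $\fg$ has this fiber at every point other than the origin. Put $J=\frac12(E_{23}-E_{32})$. The eigenvalues of $\ad J$ on $\mathfrak{sl}_2$ are $0$ and $\pm i$.

\subsection{The global algebroid}
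We use the description of Chen, Sti\'enon and Xu \cite{CSX}. A transitive Courant algebroid over a manifold $U$ is isomorphic to $T^*U\oplus\fg\oplus TU$. Its bracket is determined by a connection $\nabla^\fg$ preserving the bracket and metric of $\fg$, a $\fg$-valued two-form $\Omega$, and a three-form $H$. These satisfy
\[
R^{\nabla^\fg}=\ad\Omega,\qquad d^{\nabla^\fg}\Omega=0,\qquad dH=\langle\Omega\wedge\Omega\rangle,
\]
and every such triple defines a transitive Courant algebroid. Modulo $T^*U$, we have $X\circ Y=[X,Y]+\Omega(X,Y)$ and $X\circ r=\nabla^\fg_Xr$. If $\dim U=3$ and the fiber is $\mathfrak{sl}_2(\R)$ with its trace form, then any bracket-preserving connection and any $H$ are allowed. Indeed, the metric is preserved automatically, the first equation defines $\Omega$, the second is the Bianchi identity, and the third is vacuous.

An oriented Euclidean plane bundle $\xi$ gives a bundle $\fg_\xi=\R J\oplus\xi$ of such Lie algebras, associated with the circle $\exp(\R\ad J)$. The automorphism group of $\mathfrak{sl}_2(\R)$ retracts onto $O(2)$, and $\R^3\setminus\{0\}$ is simply connected. So the bundle $\fg$ of the model has the form $\fg_\xi$, where $\xi$ has some Euler number $k$ on the unit sphere.

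Let $M=S^1\times S^2$. Choose two disjoint coordinate balls with centers $z_1,z_2$, with charts of opposite orientations, and a sphere $\Sigma=\{\mathrm{pt}\}\times S^2$ missing their closures. Put $U=M\setminus\{z_1,z_2\}$. The group $H_2(U;\Z)$ is free on $\Sigma$ and a small sphere around $z_1$. With the orientations given by the charts, the small spheres around $z_1$ and $z_2$ are homologous. Hence there is an oriented plane bundle $\xi$ on $U$ with Euler number $k$ on both small spheres and Euler number $1$ on $\Sigma$.

Identify $\fg_\xi$ over each punctured ball with the bundle $\fg$ of the model. By a partition of unity, choose $\nabla^\fg$ and $H$ on $U$ so that they agree with the data of the model near $z_1$ and $z_2$, and so that $\nabla^\fg J=0$ near $\Sigma$. The resulting transitive Courant algebroid on $U$ glues with two copies of the model to give a Courant algebroid $E$ on $M$.

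\subsection{The representation on the open leaf}
Suppose that $\ds$ is a Dirac generating operator on a graded Clifford module $\cS\ne0$ of finite rank. The operators $\cL_a=[\ds,c(a)]$ satisfy \eqref{eq:L1} and \eqref{eq:L2}. Let $N\subset\cS|_U$ be the joint kernel of $c(K^\perp)$. Since $K^\perp$ is isotropic of rank three, $N$ is a subbundle of rank $\frac18\operatorname{rank}\cS>0$.

The operators $\cL_a$ preserve $N$, and on $N$ we have $\cL_{fa}=f\cL_a+\rho(a)f$. On $\Lambda^3TU$ we have $\Lie_{fX}=f\Lie_X-X(f)$. So the induced operators $\cL'_a$ on $N'=N\otimes\Lambda^3TU$ are $C^\infty$-linear in $a$. They vanish for $a$ in $K^\perp$ and satisfy $[\cL'_a,\cL'_b]=\cL'_{a\circ b}$.

Consequently $r\mapsto\cL'_r$ is a fiberwise representation $\pi$ of $\fg$ on $N'$, and $X\mapsto\cL'_X$ is an ordinary connection on $N'$. This connection has curvature $\pi(\Omega)$, and $\pi$ is parallel for it and $\nabla^\fg$. Since $U$ is connected, the isomorphism class of the representation $\pi_x$ does not depend on $x$.

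\subsection{The singular point}
We work in the model near $z_1$. By \eqref{eq:Dx}, \eqref{eq:L1} and \eqref{eq:L2},
\[
0=\cL_{Dx_j}=\sum_k\Bigl(x_k\cL_{E_{jk}}+\tfrac12c(Dx_k)c(E_{jk})\Bigr)-x_j\cL_I-\tfrac12c(Dx_j)c(I).
\]
Apply this to a section and restrict to the $x_l$-axis, where $l\ne j$. On this axis $Dx_k=x_l(E_{kl}-\delta_{kl}I)$. Divide by $x_l$ and let $x_l\to0$. The terms involving $I$ cancel because $h(I,E_{jl})=0$. Since also $h(E_{jk},E_{kl})=0$, we obtain, on the fiber $\cS_0$ at the origin,
\begin{equation}\label{eq:origin}
\cL_{E_{jl}}=\frac12\sum_kc(E_{jk})c(E_{kl})\qquad(j\ne l).
\end{equation}

For small $t\ge0$, let $N_t$ be the joint kernel of $c(P)$ in the fiber of $\cS$ at $(t,0,0)$. These spaces form a vector bundle over an interval, and for $t>0$ they are fibers of $N$. The lower block $\mathfrak{sl}_2$ fixes the points $(t,0,0)$ and normalizes $P$. So it acts on each $N_t$ through $\cL$, continuously in $t$. For $t>0$ this representation is isomorphic to $\pi_{(t,0,0)}$, because $\mathfrak{sl}_2$ acts trivially on the line $\Lambda^3T_{(t,0,0)}U$.

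Put $H_0=E_{22}-E_{33}$. On $N_0$ the terms with $k=1$ in \eqref{eq:origin} vanish for $\{j,l\}=\{2,3\}$, and we get
\[
\cL_{E_{23}}=\tfrac12c(H_0)c(E_{23}),\qquad
\cL_{E_{32}}=-\tfrac12c(H_0)c(E_{32}),\qquad
\cL_J=\tfrac14c(H_0)c(E_{23}+E_{32}).
\]
The vectors $H_0$ and $E_{23}+E_{32}$ are orthogonal, and each has square $2$. Hence $\cL_J^2=-\frac14$ on $N_0$. In any finite-dimensional representation of $\mathfrak{sl}_2$, the eigenvalues of $J$ lie in $\frac i2\Z$. By continuity, its only eigenvalues on $N_t$ are $\pm\frac i2$. Therefore $\pi_x$ is a sum of copies of the two-dimensional representation, for every $x\in U$.

\subsection{The sphere}
Near $\Sigma$ the section $J$ of $\fg_\xi$ is parallel, so $\Omega=\omega J$ for a real two-form $\omega$. Since $\xi$ has Euler number $1$ on $\Sigma$, we have $\int_\Sigma\omega=\pm2\pi$. The $\frac i2$-eigenbundle of $\pi(J)$ over $\Sigma$ is nonzero and parallel, and its curvature is the scalar form $\frac i2\omega$. Computing the holonomy around the equator from each of the two hemispheres gives
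\[
\exp\Bigl(\frac i2\int_\Sigma\omega\Bigr)=1 .
\]
But the left side is $e^{\pm i\pi}=-1$. This contradiction proves Theorem \ref{thm:counter}.\qed

\begin{remark}
The algebroid $E$ has signature $(5,4)$, but its odd rank plays no role. The product of $E$ with a negative definite one-dimensional Lie algebra has neutral signature. A Dirac generating operator for this product would also be one for $E$, so none exists in finite rank.
\end{remark}

\begin{thebibliography}{GMX}

\bibitem[AX]{AX} A. Alekseev and P. Xu, \emph{Derived brackets and Courant algebroids}, unpublished manuscript, 2001.

\bibitem[CD]{CD} V. Cort\'es and L. David, \emph{Generalized connections, spinors, and integrability of generalized structures on Courant algebroids}, Mosc. Math. J. 21 (2021); arXiv:1905.01977.

\bibitem[CSX]{CSX} Z. Chen, M. Sti\'enon and P. Xu, \emph{On regular Courant algebroids}, J. Symplectic Geom. 11 (2013), 1--24.

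\bibitem[DLM]{DLM} C. Dong, K. Liu and X. Ma, \emph{Elliptic genus and vertex operator algebras}, arXiv:math/0201135.

\bibitem[FHQ]{FHQ} Q. Fang, Y.-Z. Huang and F. Qi, \emph{Boson-fermion meromorphic open-string vertex algebras and their canonically twisted modules}, arXiv:2607.05817.

\bibitem[FQ]{FQ} Q. Fang and F. Qi, \emph{Meromorphic open-string vertex algebras and twisted modules from Courant algebroids}, arXiv:2609.36370.

\bibitem[FiQ]{FiQ} F. Fiordalisi and F. Qi, \emph{Fermionic construction of the $\frac{\Z}{2}$-graded meromorphic open-string vertex algebra and its $\Z_2$-twisted module, I}, arXiv:2309.04620.

\bibitem[GMX]{GMX} M. Gr\"utzmann, J.-P. Michel and P. Xu, \emph{Weyl quantization of degree 2 symplectic graded manifolds}, J. Math. Pures Appl. 154 (2021).

\bibitem[H1]{H1} Y.-Z. Huang, \emph{Meromorphic open-string vertex algebras}, J. Math. Phys. 54 (2013); arXiv:1204.1774.

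\bibitem[H2]{H2} Y.-Z. Huang, \emph{Meromorphic open-string vertex algebras and Riemannian manifolds}, arXiv:1205.2977.

\bibitem[Ko]{Ko} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

\bibitem[LM]{LM} D. Li-Bland and E. Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. IMRN (2009), 2106--2145.

\bibitem[Q]{Q} F. Qi, \emph{Fermionic construction of the $\frac{\Z}{2}$-graded meromorphic open-string vertex algebra and its $\Z_2$-twisted module, II}, 2024.

\bibitem[Se]{Se} P. \v Severa, \emph{Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265, Letter 6.

\bibitem[SV]{SV} P. \v Severa and F. Valach, \emph{Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, arXiv:1810.07763.

\bibitem[Ta]{Ta} H. Tamanoi, \emph{Elliptic genera and vertex operator super-algebras}, Lecture Notes in Math. 1704, Springer, 1999.

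\bibitem[Vi]{Vi} J. J. Villarreal, \emph{An analytical approach to the equivariant index and Witten genus on spin manifolds}, arXiv:1910.04213.

\bibitem[W]{W} E. Witten, \emph{The index of the Dirac operator in loop space}, in: Elliptic curves and modular forms in algebraic topology, Lecture Notes in Math. 1326, Springer, 1988, 161--181.

\end{thebibliography}

\end{document}
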